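\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lcm}{lcm}

\title{Weight Gaps of Rank Metric Codes and a Classification of Divisible Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We express the second largest weight of any $\F_{q^m}$-linear rank metric code in terms of the subfields of $\F_{q^m}$. Randrianarisoa's classification of constant weight codes is the extreme case of this formula. From it we derive a complete classification of the codes whose weights have a common divisor, and a description of all two-weight codes by scattered subspaces. The results hold for every $q$, every $m$ and every length.
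\end{abstract}

\section{Introduction}\label{sec:1}

Bonisoli \cite{Bon84} showed that a linear code of constant Hamming weight is, apart from zero coordinates, a repetition of a simplex code. Randrianarisoa \cite{Ran20} proved the counterpart for the rank metric. He attached to a non-degenerate $[n,k]$ code over $\F_{q^m}/\F_q$ its $q$-system $X$, an $n$-dimensional $\F_q$-subspace of $\F_{q^m}^k$, and he showed that for $k\geq 2$ the code has constant weight only if $X=\F_{q^m}^k$. Thus a condition on the weights forces an $\F_q$-space to be linear over a larger field.

This hypothesis has since been weakened in two directions. The first one asks only for a gap below the largest weight. In geometric terms, it concerns linear sets without points of weight one \cite{JV22}. Csajb\'ok, Marino and Pepe \cite{CMP24} proved that such a set is linear over a larger field, provided that $q\geq m$ or that $m$ divides its rank. The latter case rests on the direction theorem of \cite{BBBSS99,Bal03}. Using their result, Zullo, Polverino, Santonastaso and Sheekey \cite{ZPSS24} described two-weight codes for $q\geq m$, which answered a question of \cite{PR24} in that range. Very recently, De Beule, Demuys, Polverino and Zullo \cite{DDPZ26} added a missing family to this description. They also computed, again for $q\geq m$, the codimension of the defining subspace in its span over the larger field.

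The second direction asks that all weights be divisible by an integer $e\geq2$, as in Ward's work \cite{War81} on the Hamming metric. Polverino, Santonastaso, Sheekey and Zullo \cite{PSSZ23} posed the problem of characterizing these codes. They proved that $X$ is $\F_{q^e}$-linear when $m\mid n$, and they gave examples where this conclusion fails. In \cite{DDPZ26} the same conclusion is reached under hypotheses which include $q\geq m$ and the absence of divisors of $m$ in a certain interval. As far as we know, no general classification was available even for large $q$.

We settle both problems with no restriction on the parameters. Our starting point is that the smallest weight of a point of the linear set defined by a non-zero $\F_q$-subspace $U$ is always equal to
\[
\max_{t\mid m}\left(t-\dim_{\F_q}\langle U\rangle_{\F_{q^t}}+\dim_{\F_q}U\right).
\]
This removes the hypothesis $q\geq m$ from \cite[Theorem 2]{CMP24} and from the dimension formula of \cite{DDPZ26}, and the proof depends on neither of them. We then show that the $q$-systems of $e$-divisible codes are exactly those obtained from an $\F_{q^e}$-subspace, or from zero, by a sequence of explicit elementary modifications along a decreasing tower of fields.

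In Section \ref{sec:2}, we recall how the weights of a code are read from its $q$-system. In Section \ref{sec:3}, we prove the formula above (Theorem \ref{thm:min}). In Section \ref{sec:4}, we deduce the second largest weight of a code (Theorem \ref{thm:gap}) and recover the theorem of \cite{Ran20}. In Section \ref{sec:5}, we classify divisible codes (Theorem \ref{thm:div}). In Section \ref{sec:6}, we treat two-weight codes, the codes of length at most $m$ with as few weights as possible, and three-weight codes.

The following notation is used throughout.
\begin{itemize}
\item $K=\F_q$, $E=\F_{q^m}$ and $V=E^k$, with the standard product $x\cdot y$.
\item A \emph{subfield} is a field $F$ with $K\subseteq F\subseteq E$. Its \emph{degree} is $[F:K]$.
\item Subspaces and dimensions are over $K$ unless another field is named.
\item $FU$ is the $F$-span of $U$. For $S\subseteq E$ and $v\in V$, we write $Sv=\{sv\colon s\in S\}$.
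\item \emph{Points} and \emph{hyperplanes} of $V$ are $E$-subspaces of dimension $1$ and of codimension $1$.
\item $U^\perp=\{v\in V\colon \Tr_{E/K}(u\cdot v)=0 \text{ for all } u\in U\}$. This space is $F$-linear if and only if $U$ is. For an $E$-subspace it is the usual orthogonal complement.
\end{itemize}
Since $E/K$ is an arbitrary extension of finite fields, whatever we prove for it also applies to $E/F$ and to $F/K$.

\section{Rank metric codes}\label{sec:2}

The material of this section is known, see \cite{Ran20,ABNR22,Pol10}. An $[n,k]$ code $\C$ is an $E$-subspace of $E^n$ of dimension $k\geq1$. The weight $\rank c$ of a codeword is the dimension of the $K$-span of its entries. All codes are assumed \emph{non-degenerate}, which means that the columns of a generator matrix $\G$ are independent over $K$. Nothing is lost, since any other code is equivalent to such a code padded with zeros. The $K$-span $X$ of the columns of $\G$ is the \emph{$q$-system} of $\C$. It satisfies $\dim X=n$ and $EX=V$, it determines $\C$ up to equivalence, and every subspace which spans $V$ over $E$ arises in this way.

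If $X$ is linear over a subfield $F$ of degree $t$, then it also defines an $[n/t,k]$ code over $E/F$. We call $\C$ the \emph{expansion} of that code. Expansion multiplies all weights by $t$.

\begin{defn}[Linear sets and weights]
Let $U$ be a subspace of $V$. The weight of an $E$-subspace $\Pi$ is $w_U(\Pi)=\dim (U\cap\Pi)$. The linear set $L_U$ is the set of points of positive weight. For $U\neq0$ we put $w(U)=\min\{w_U(P)\colon P\in L_U\}$.
\end{defn}

Counting the non-zero vectors of $U$ gives
\begin{equation}\label{eq:count}
q^{\dim U}-1=\sum_{P\in L_U}\left(q^{w_U(P)}-1\right).
\end{equation}
From $U^\perp\cap\Pi^\perp=(U+\Pi)^\perp$ we get
\begin{equation}\label{eq:dual}
w_{U^\perp}(\Pi^\perp)=m(k-\dim_E\Pi)-\dim U+w_U(\Pi).
\end{equation}
For $x\neq0$, the entries of $x\G$ span the image of $X$ under $u\mapsto x\cdot u$. Hence
\begin{equation}\label{eq:rank}
\rank x\G=n-w_X\left((Ex)^\perp\right)=m-w_{X^\perp}(Ex).
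\end{equation}

\begin{lem}\label{lem:hyp}
If $\dim U\leq m$, then every proper $E$-subspace $\Pi$ lies in a hyperplane $H$ with $U\cap H=U\cap\Pi$.
\end{lem}
\begin{proof}
We may assume that $U\not\subseteq\Pi$. Each vector of $U\setminus\Pi$ is orthogonal to a fraction $q^{-m}$ of the vectors of $\Pi^\perp$, and $|U\setminus\Pi|<q^m$. So some $x\in\Pi^\perp$ has $x\cdot u\neq 0$ for all $u\in U\setminus\Pi$. Take $H=(Ex)^\perp$.
\end{proof}

\begin{pro}\label{pro:weights}
If $n\leq m$, the non-zero weights of $\C$ are the numbers $n-w_X(\Pi)$, where $\Pi\neq V$ is an $E$-subspace. If $n\geq m$, they are $m$ and the numbers $m-w_{X^\perp}(P)$, where $P\in L_{X^\perp}$.
\end{pro}
\begin{proof}
The first claim follows from \eqref{eq:rank} and Lemma \ref{lem:hyp}. If $n\geq m$, then $|L_{X^\perp}|<|X^\perp|\leq q^{m(k-1)}$. So some point lies outside $L_{X^\perp}$, and \eqref{eq:rank} gives the second claim.
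\end{proof}

In particular, the largest weight is $\min\{m,n\}$.

\begin{defn}[Gap]
The gap $\gamma(\C)$ is the difference between the two largest weights of $\C$, the weight $0$ being included.
\end{defn}

Thus $\C$ has constant weight if and only if $\gamma(\C)=\min\{m,n\}$. By Proposition \ref{pro:weights},
\begin{equation}\label{eq:gap}
\gamma(\C)=w(X)\quad\text{if } n\leq m,\qquad\quad \gamma(\C)=w(X^\perp)\quad\text{if } m\leq n<mk.
\end{equation}

\section{Linear sets}\label{sec:3}

In this section $U$ is a non-zero subspace of $V$ with basis $u_1,\dots,u_N$. We first compute the weight of the point spanned by a generic vector of $U$. For small $q$ one cannot simply specialize this vector. We show instead that $L_U$ has too many points for all of them to have a larger weight.

Let $z_1,\dots,z_N$ be indeterminates, $K'=K(z_1,\dots,z_N)$ and $E'=E(z_1,\dots,z_N)$. The extension $E'/K'$ is cyclic of degree $m$. Its Galois group is generated by the map $\sigma$ which fixes each $z_i$ and raises the elements of $E$ to the power $q$. For a subspace $A$ of $V$ or of $E$, let $A'$ be its $K'$-span in $E'^k$ or in $E'$. Then $\dim_{K'}A'=\dim A$, and the fields between $K'$ and $E'$ are the $F'$ with $F$ a subfield. We put
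\[
\xi=z_1u_1+\dots+z_Nu_N,\qquad g=\dim_{K'}(U'\cap E'\xi).
\]

In the next lemma the field appears as a stabilizer, as in the linear version of Kneser's theorem \cite{HLX02}. The differentiation is a form of the first order argument used for spaces of matrices of bounded rank \cite{Fla62}.

\begin{lem}\label{lem:generic}
There is a subfield $F$ such that $g=[F:K]-\dim (FU/U)$.
\end{lem}
\begin{proof}
Let $Z=U'+E'\xi$. The set $\{\lambda\in E'\colon\lambda Z\subseteq Z\}$ is a $K'$-subalgebra of $E'$. So it is a field, and it equals $F'$ for some subfield $F$. Let $W=FU$. Then $U'\subseteq W'\subseteq Z$, and therefore $Z=W'+E'\xi$.

We claim that $W'\cap E'\xi=F'\xi$. Clearly $F'\xi\subseteq W'$. Suppose that $\lambda\in E'$ and $\lambda\xi\in W'$. The derivation $\partial_i=\partial/\partial z_i$, applied to each coordinate, preserves $W'$ because $W'$ is spanned over $K'$ by constant vectors. Hence
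\[
\lambda u_i=\partial_i(\lambda\xi)-(\partial_i\lambda)\xi\in W'+E'\xi=Z\qquad(1\leq i\leq N).
\]
It follows that $\lambda Z\subseteq Z$, that is, $\lambda\in F'$. This proves the claim. The two expressions for $Z$ now give
\[
N+m-g=\dim_{K'}Z=\dim W+m-[F:K].\qedhere
\]
\end{proof}

We will use two classical facts, valid in any field containing $K$ \cite[Chapter 1]{Gos96}. The Moore determinant $\det(y_j^{q^{i-1}})_{1\leq i,j\leq N}$ is a product of non-trivial $K$-linear combinations of the $y_j$, and it is non-zero if and only if the $y_j$ are independent over $K$. Also, for a finite $K$-subspace $Y$, the product $\prod_{y\in Y}(T-y)$ is a $q$-polynomial, i.e.\ a linear combination of the powers $T^{q^i}$.

Let $x=(x_1,\dots,x_k)$ be new indeterminates. For $u\in V$ we write $\hat u$ for the linear form $u\cdot x\in E[x]$. Let $r$ be the largest integer such that $q^r\leq|L_U|$. The following lemma is inspired by the use of R\'edei polynomials in \cite{FST13,DV19}.

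\begin{lem}\label{lem:interp}
For every $a\in V$ there are $\alpha_0,\dots,\alpha_r\in E(x)$ such that
\[
a\cdot u=\sum_{i=0}^r\alpha_i\,\hat u^{q^i}\qquad\text{for all }u\in U.
\]
\end{lem}
\begin{proof}
The forms $\hat u_1,\dots,\hat u_N$ are independent over $K$. So there is a unique $q$-polynomial $\Phi(T)=\sum_{i=0}^{N-1}\alpha_iT^{q^i}$ over $E(x)$ such that $\Phi(\hat u)=a\cdot u$ for all $u\in U$. By Cramer's rule, $\alpha_i$ is zero or homogeneous of degree $-q^i$, and its denominator is a product of forms $\hat v$ with $v\in U\setminus\{0\}$. We show that all these poles are at most simple.

Fix $v\in U\setminus\{0\}$. Let $P=Ev$ and $h=w_U(P)$, and let $\OO$ be the localization of $E[x]$ at the prime ideal $(\hat v)$. Define
\[
\Phi_0(T)=\frac{a\cdot v}{\hat v}\,T,\qquad f(T)=\prod_{u\in U\cap P}(T-\hat u).
\]
For $u\in U\cap P$ we have $\Phi_0(\hat u)=a\cdot u$ and $f(\hat u)=0$. Moreover $f$ is a $q$-polynomial over $\OO$, and $f\equiv T^{q^h}$ modulo $\hat v$.

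Let $v_1,\dots,v_{N-h}$ be a basis of a complement of $U\cap P$ in $U$. The residues of the $\hat v_j$ in the field $\OO/\hat v\OO$ are independent over $K$, since $\hat v$ divides $\hat u$ only if $u\in P$. The same then holds for their $q^h$-th powers, which are the residues of the $f(\hat v_j)$. So the Moore matrix of the $f(\hat v_j)$ is invertible over $\OO$. Therefore some $q$-polynomial $\Psi$ of degree less than $q^{N-h}$, with coefficients in $\hat v^{-1}\OO$, satisfies
\[
\Psi(f(\hat v_j))=a\cdot v_j-\Phi_0(\hat v_j)\qquad(1\leq j\leq N-h).
\]
Here $\Psi=0$ if $h=N$. By uniqueness $\Phi=\Phi_0+\Psi\circ f$, so that $\alpha_i\in\hat v^{-1}\OO$ for all $i$.

Now multiply $\alpha_i$ by one form $\hat v$ for each point of $L_U$. If $\alpha_i\neq0$, the result is a non-zero polynomial of degree $|L_U|-q^i$. Hence $\alpha_i=0$ for $i>r$.
\end{proof}

The identity of Lemma \ref{lem:interp} concerns only the vectors of $U$. To apply it to $\xi$, we make it multilinear. A passage between the Frobenius powers of one vector and independent vectors is also used, in other ways, in \cite{CMP24,Szi26}.

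\begin{lem}\label{lem:size}
We have $N-g\leq r$, and hence $|L_U|\geq q^{N-g}$.
\end{lem}
\begin{proof}
Let $\M$ be the $k\times N$ matrix with columns $u_1,\dots,u_N$, and let $c_1,\dots,c_k\in E^N$ be its rows. We write $c^{[i]}$ for the coordinatewise $q^i$-th power of a vector $c$. By Lemma \ref{lem:interp}, each $c_j$ is an $E(x)$-linear combination of the vectors
\[
(x\M)^{[i]}=x_1^{q^i}c_1^{[i]}+\dots+x_k^{q^i}c_k^{[i]}\qquad(0\leq i\leq r).
\]
Taking the exterior product of $c_j$ with these vectors gives
\[
\sum_{j_0,\dots,j_r}x_{j_0}x_{j_1}^q\cdots x_{j_r}^{q^r}\;\; c_j\wedge c_{j_0}\wedge c_{j_1}^{[1]}\wedge\dots\wedge c_{j_r}^{[r]}=0.
\]
The monomials in this sum are distinct, by the uniqueness of expansions in base $q$. So each exterior product in it is zero.

For $i\geq0$, let $D_i\subseteq E'^N$ be the $E'$-span of $c_1^{[i]},\dots,c_k^{[i]}$. By multilinearity, any $r+2$ vectors $b,b_0\in D_0$, $b_1\in D_1,\dots,b_r\in D_r$ are dependent over $E'$. Put
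\[
H=\Big\{y\in E'^N\colon \sum_jz_jy_j=0\Big\},\qquad H_i=D_i\cap H,\qquad \Sigma=H_0+\dots+H_{m-1}.
\]
Then $H_i=\sigma^i(H_0)$ and $H_{i+m}=H_i$. Since $H$ contains no non-zero vector of $E^N$, we can take $b\notin H$. It follows that any vectors $b_0\in H_0,\dots,b_r\in H_r$ are dependent.

We deduce that $\dim_{E'}\Sigma\leq r$. Let $\rho\geq0$ be the largest integer for which there are independent vectors $b_0\in H_0,\dots,b_{\rho-1}\in H_{\rho-1}$. Then $\rho\leq r$. Applying powers of $\sigma$, we see that independent representatives exist for any $\rho$ consecutive spaces $H_i$, and for no $\rho+1$ consecutive ones. Consider the following conditions on $(b_i)\in H_0\times\dots\times H_{mN-1}$:
\begin{itemize}
\item $b_s,\dots,b_{s+\rho-1}$ are independent (one condition for each $0\leq s\leq mN-\rho$);
\item the $b_i$ span $\Sigma$.
\end{itemize}
Each of them defines a non-empty Zariski open set. For the last one, this is because each of $H_0,\dots,H_{m-1}$ occurs $N$ times in the product. As $E'$ is infinite, some $(b_i)$ satisfies all the conditions. Then each $b_i$ with $i\geq\rho$ lies in the span of the $\rho$ preceding vectors. Thus $\dim_{E'}\Sigma\leq\rho\leq r$.

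It remains to see that $\dim_{E'}\Sigma=N-g$. The orthogonal complement of $\Sigma$ in $E'^N$ is stable under $\sigma$, so by Galois descent it has a basis in $K'^N$. A vector $y\in K'^N$ is orthogonal to $\Sigma$ if and only if it is orthogonal to
\[
H_0=\{a\M\colon a\in E'^k,\ a\cdot\xi=0\},
\]
and this means that $\sum_jy_ju_j\in E'\xi$. Such vectors $y$ form a $K'$-space of dimension $g$.
\end{proof}

We conclude by comparing this bound with \eqref{eq:count}, as was done in \cite{ZPSS24,DDPZ26} with the bounds of \cite{DV19,AS24}.

\begin{thm}[Minimum weight]\label{thm:min}
Let $U$ be a subspace of $V$ of dimension $N\geq1$ and let $w=w(U)$. Then
\begin{equation}\label{eq:min}
w=\max_F\big([F:K]-\dim (FU/U)\big),
\end{equation}
where $F$ runs through the subfields. If $F$ attains the maximum, then $L_U=L_{FU}$. Moreover, if $|L_U|\geq2$, then $|L_U|\geq q^{N-w}+1$.
\end{thm}
\begin{proof}
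For any subfield $F$ and any non-zero $v\in FU$,
\begin{equation}\label{eq:easy}
w_U(Ev)\geq\dim (U\cap Fv)\geq[F:K]-\dim (FU/U).
\end{equation}
So $w$ is at least the maximum in \eqref{eq:min}, which is at least $g$ by Lemma \ref{lem:generic}. On the other hand, Lemma \ref{lem:size} and \eqref{eq:count} give
\[
q^{N-g}\leq|L_U|\leq\frac{q^N-1}{q^w-1}<q^{N-w+1}.
\]
Hence $w\leq g$. This proves \eqref{eq:min} and $|L_U|\geq q^{N-w}$. If $F$ attains the maximum, then \eqref{eq:easy} shows that every point of $L_{FU}$ lies in $L_U$. Finally, $|L_U|\equiv1\pmod q$ by \eqref{eq:count}. If $|L_U|\geq2$, then $N>w$, and so $|L_U|\neq q^{N-w}$.
\end{proof}

\section{The gap of a code}\label{sec:4}

For a subfield $F$, let $X_F$ be the largest $F$-subspace contained in $X$.

\begin{thm}[Gap]\label{thm:gap}
Let $\C$ be an $[n,k]$ code with $q$-system $X$.
\begin{enumerate}
\item If $n\leq m$, then $\gamma(\C)=\max_F\big([F:K]-\dim (FX/X)\big)$.
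\item If $n\geq m$, then $\gamma(\C)=\max_F\big([F:K]-\dim (X/X_F)\big)$.
\end{enumerate}
\end{thm}
\begin{proof}
We have $X_F=(F X^\perp)^\perp$, so that $\dim (X/X_F)=\dim(FX^\perp/X^\perp)$. Both claims therefore follow from \eqref{eq:gap} and Theorem \ref{thm:min}, except for the second one when $X=V$. In that case both sides equal $m$.
\end{proof}

So a code has gap at least $\gamma$ exactly when, for some $t\mid m$, it comes from the expansion of a code over $E/\F_{q^t}$ by deleting (if $n\leq m$) or by adding (if $n\geq m$) at most $t-\gamma$ columns of a generator matrix, up to equivalence. In the second case the matrix we start from may have rank less than $k$.

\begin{rem}
Suppose that $\C$ has constant weight. If $n\geq m$, then $\gamma(\C)=m$, which forces $F=E$ and $X=X_E$. Hence $X=V$. If $n<m$, then $\gamma(\C)=n$, so $\dim FX=[F:K]$ for some $F$, and $k=1$. This is the classification of \cite{Ran20}, where the code with $X=V$ is called a Hadamard rank metric code.
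\end{rem}

Much less than constant weight is needed for a Hadamard code to appear. If $m$ is prime, the next result only asks that the single weight $m-1$ be missing.

\begin{cor}
Let $n\geq m\geq2$ and let $p$ be the smallest prime factor of $m$. Then $\C$ has no weight in the interval $[m-m/p,\,m-1]$ if and only if it is equivalent to the direct sum of a Hadamard rank metric code and a code, possibly empty, of length less than $m-m/p$.
\end{cor}
\begin{proof}
The condition on the weights says that $\gamma(\C)>m/p$. The only subfield of degree greater than $m/p$ is $E$. So, by Theorem \ref{thm:gap}, the condition is equivalent to $\dim (X/X_E)<m-m/p$. To conclude, note that $X=X_E\oplus(X\cap\Pi)$ for any $E$-subspace $\Pi$ complementary to $X_E$.
\end{proof}

\section{Divisible rank metric codes}\label{sec:5}

Let $e\geq2$. A code is \emph{$e$-divisible} if $e$ divides all its weights. A subspace $U$ is \emph{$e$-divisible} if $e$ divides $w_U(P)$ for every point $P$.

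\begin{lem}\label{lem:divsys}
A code is $e$-divisible if and only if its $q$-system is.
\end{lem}
\begin{proof}
Let $U$ be $e$-divisible and let $\Pi$ be an $E$-subspace. Applying \eqref{eq:count} to $U\cap\Pi$, we see that $q^e-1$ divides $q^{w_U(\Pi)}-1$. So $e$ divides $w_U(\Pi)$, and in particular $\dim U$. With \eqref{eq:rank}, this shows that $\C$ is $e$-divisible if $X$ is.

Conversely, let $\C$ be $e$-divisible. We use Proposition \ref{pro:weights}. If $n\leq m$, then $e$ divides $n$ and all the $w_X(\Pi)$. If $n\geq m$, then $e\mid m$ and $X^\perp$ is $e$-divisible. The first paragraph and \eqref{eq:dual}, with $U=X^\perp$, show that $X$ is $e$-divisible.
\end{proof}

The next construction preserves divisibility, although it may destroy linearity over a larger field.

\begin{defn}[Modification]\label{defn:mod}
Let $F$ be a subfield and let $Z$ be an $F$-subspace of $V$. An \emph{$e$-modification of $Z$ over $F$} is a subspace of one of the following forms, where $S$ is a $K$-subspace with $0\neq S\subsetneq F$:
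\begin{enumerate}
\item[(a)] $Z\oplus Sv$, where $v\in V\setminus Z$ and $e\mid\dim S$;
\item[(b)] $\{z\in Z\colon\phi(z)\in S\}$, where $0\neq\phi\in\Hom_F(Z,F)$ and $e\mid\dim (F/S)$.
\end{enumerate}
\end{defn}

Equivalently, $U$ is an $e$-modification of $Z$ over $F$ if there are $F$-subspaces
\begin{equation}\label{eq:sandwich}
A\subsetneq U\subsetneq B,\qquad\dim_F(B/A)=1,
\end{equation}
such that either $Z=A$ and $e\mid\dim (U/A)$, or $Z=B$ and $e\mid\dim (B/U)$.

\begin{lem}\label{lem:mod}
If $U$ is an $e$-modification of $Z$, then $w_U(P)\equiv w_Z(P)\pmod e$ for every point $P$.
\end{lem}
\begin{proof}
Take $A$ and $B$ as in \eqref{eq:sandwich}. The $F$-space $P\cap B$ either lies in $A$ or maps onto $B/A$. In the first case $w_A(P)=w_U(P)=w_B(P)$. In the second case $w_U(P)-w_A(P)=\dim (U/A)$ and $w_B(P)-w_U(P)=\dim (B/U)$.
\end{proof}

To show that no other construction is needed, we use a descent resembling Euclid's algorithm. Let $U$ be a subspace of dimension $N$ with $|L_U|\geq2$, and let $w=w(U)$. Choose a subfield $F$ attaining the maximum in \eqref{eq:min}, and put
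\[
t=[F:K],\qquad Q=q^t,\qquad W=FU,\qquad s=\dim_FW,\qquad W^*=\Hom_F(W,F).
\]
Then $s\geq2$ and $N=(s-1)t+w$. The pairing $\Tr_{F/K}(\phi(v))$ between $W^*$ and $W$ is non-degenerate. Taking annihilators for this pairing reverses inclusions and preserves linearity over each field between $K$ and $F$.

\begin{defn}[Remainder]
The remainder of $U$ with respect to $F$ is the annihilator $Y\subseteq W^*$ of $U$. Its points and weights are taken in $W^*\cong F^s$, relative to the extension $F/K$.
\end{defn}

We have $\dim Y=t-w<N$. For a non-zero $v\in W$, the annihilator of $U+Fv$ is $\{\phi\in Y\colon\phi(v)=0\}$. Comparing dimensions, we obtain
\begin{equation}\label{eq:rem}
\dim (U\cap Fv)=w+\dim\{\phi\in Y\colon\phi(v)=0\}.
\end{equation}

\begin{lem}\label{lem:transfer}
Fix a point $P_0\in L_U$. For every $R\in L_Y$, with at most one exception, there is a point $P\in L_U\setminus\{P_0\}$ such that
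\[
w_W(P)=t\qquad\text{and}\qquad w_U(P)=w+w_Y(R).
\]
\end{lem}
\begin{proof}
We may assume that $|L_Y|\geq 2$. Put $\theta_i=(Q^i-1)/(Q-1)$. We call the one-dimensional $F$-subspaces of $W$ its $F$-points. An $F$-point $Fv$ is \emph{bad} if $W\cap Ev\neq Fv$ or $Ev=P_0$.

Let $n_P$ be the number of $F$-points contained in $P\in L_W$. By Theorem \ref{thm:min} we have $|L_W|=|L_U|\geq Q^{s-1}+1$, and so
\[
\sum_{P\in L_W}(n_P-1)=\theta_s-|L_W|\leq Q\theta_{s-2}.
\]
If $n_P>1$, then $n_P\geq Q+1$, so that $n_P\leq\frac{Q+1}{Q}(n_P-1)$. Hence at most $(Q+1)\theta_{s-2}+1$ of the $F$-points are bad.

For $R\in L_Y$, let $\Gamma_R$ be the set of $F$-points on which $R$ vanishes and no other point of $L_Y$ does. These sets are pairwise disjoint. Since $|L_Y|<q^{t-w}\leq Q/2$, we have
\[
|\Gamma_R|\geq\theta_{s-1}-(|L_Y|-1)\theta_{s-2}\geq(Q/2+1)\theta_{s-2}+1.
\]
Two of them together contain at least $(Q+2)\theta_{s-2}+2$ elements. So at most one $\Gamma_R$ consists only of bad $F$-points. For any other $R$, choose $Fv\in\Gamma_R$ which is not bad, and let $P=Ev$. Then $W\cap P=Fv$ and $\{\phi\in Y\colon\phi(v)=0\}=Y\cap R$. The result follows from \eqref{eq:rem}.
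\end{proof}

Because of the possible exception, the descent has to be carried out for a slightly larger class of subspaces.

\begin{pro}\label{pro:descent}
Suppose that $|L_U|\geq2$ and that $e\mid w_U(P)$ for all points $P$ with at most one exception. Then either $e\mid m$ and $U$ is $\F_{q^e}$-linear, or $U$ is an $e$-modification of a subspace over a subfield other than $K$.
\end{pro}
\begin{proof}
We use induction on $N=\dim U$, for all finite extensions of $K$ simultaneously. If only one point had weight $w$, then \eqref{eq:count} would give
\[
|L_U|-1\leq\frac{q^N-q^w}{q^{w+1}-1}<q^{N-w},
\]
contrary to Theorem \ref{thm:min}. So at least two points have weight $w$, and $e\mid w$. Let $Y$ be the remainder of $U$.

If $Y=0$, then $U=W$ and $t=w$. Hence $\F_{q^e}\subseteq F$ and $U$ is $\F_{q^e}$-linear.

If $L_Y$ consists of one point $F\phi$, then $\ker\phi\subsetneq U\subsetneq W$ and $\dim(U/\ker\phi)=w$. So $U$ is an $e$-modification of $\ker\phi$ over $F$, and $t>w$ shows that $F\neq K$.

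Finally, let $|L_Y|\geq2$. Apply Lemma \ref{lem:transfer}, taking for $P_0$ the exceptional point if there is one. It shows that $e\mid w_Y(R)$ for all $R$ with at most one exception. As $\dim Y<N$, the induction hypothesis applies to $Y$ and $F/K$. If $e\mid t$ and $Y$ is $\F_{q^e}$-linear, then so is its annihilator $U$. Otherwise there are a field $K\subsetneq F_1\subseteq F$ and $F_1$-subspaces $A_1\subsetneq Y\subsetneq B_1$ of $W^*$ such that $\dim_{F_1}(B_1/A_1)=1$ and $e$ divides $\dim (Y/A_1)$ or $\dim (B_1/Y)$. Let $A$ and $B$ be the annihilators in $W$ of $B_1$ and $A_1$, respectively. They satisfy \eqref{eq:sandwich} over $F_1$, with $\dim (U/A)=\dim (B_1/Y)$ and $\dim (B/U)=\dim (Y/A_1)$. Thus $U$ is an $e$-modification of $A$ or of $B$ over $F_1$.
\end{proof}

We can now state the classification.

\begin{thm}[Divisible codes]\label{thm:div}
Let $\C$ be a code with $q$-system $X$ and let $e\geq2$. Then $\C$ is $e$-divisible if and only if there are an integer $\ell\geq0$, a tower of fields
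\[
E\supseteq F_0\supsetneq F_1\supsetneq\dots\supsetneq F_\ell=K,
\]
and $F_i$-subspaces $X_i$ of $V$ $(0\leq i\leq\ell)$ with $X_\ell=X$, such that
\begin{enumerate}
\item $X_0=0$, or $e\mid m$ and $X_0$ is $\F_{q^e}$-linear;
\item $X_i$ is an $e$-modification of $X_{i-1}$ over $F_{i-1}$, for $1\leq i\leq\ell$.
\end{enumerate}
\end{thm}
\begin{proof}
In such a sequence $X_0$ is $e$-divisible. So $X$ is $e$-divisible by Lemma \ref{lem:mod}, and $\C$ is $e$-divisible by Lemma \ref{lem:divsys}.

For the converse, it suffices by Lemma \ref{lem:divsys} to prove the following statement. If $F$ is a subfield and $U$ is an $e$-divisible $F$-subspace, then there is a sequence as in the theorem which ends with $F_\ell=F$ and $X_\ell=U$. We use induction on $[E:F]$.

If $U$ satisfies the condition imposed on $X_0$, take $\ell=0$. Assume that it does not. We claim that $U$ is an $e$-modification of some subspace $Z$ over a subfield $\tilde F\supsetneq F$.

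If $|L_U|=1$, then $U=Sv$ with $S\subseteq E$ and $e\mid\dim S$. Our assumption gives $S\neq E$, and then $F\neq E$. So we can take $Z=0$ and $\tilde F=E$.

If $|L_U|\geq2$, let $t=[F:K]$ and $e_1=e/\gcd(e,t)$. The dimension of an $F$-space is divisible by $e$ if and only if its $F$-dimension is divisible by $e_1$. By our assumption, $U$ is not linear over a subfield of degree $e_1t=\lcm(e,t)$. In particular $e_1\geq2$. Proposition \ref{pro:descent}, applied to $E/F$ and $e_1$, now gives the claim.

By Lemma \ref{lem:mod}, the $\tilde F$-subspace $Z$ is $e$-divisible. By induction there is a sequence ending with $\tilde F$ and $Z$, and we append $F$ and $U$ to it.
\end{proof}

\begin{rem}
Put $t_i=[F_i:K]$. The spaces $X_{i-1}$ and $X_i$ are both $F_i$-linear, so
\begin{equation}\label{eq:step}
0<|\dim X_i-\dim X_{i-1}|<t_{i-1},\qquad \lcm(e,t_i)\mid\dim X_i-\dim X_{i-1}.
\end{equation}
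If $\ell\geq1$, it follows that $t_{\ell-1}$ divides $m$ but not $n$. Hence $m\mid n$ forces $\ell=0$, which is the result of \cite{PSSZ23} quoted in the introduction.
\end{rem}

When $e\mid m$, there are $e$-divisible codes of every dimension. In all other cases the dimension is bounded, and its largest value does not depend on $q$.

\begin{cor}\label{cor:dim}
Suppose that $e\nmid m$. An $e$-divisible code of dimension $k$ over $E/K$ exists if and only if there is a chain of divisors $1=t_k\mid t_{k-1}\mid\dots\mid t_0\mid m$ with $\lcm(e,t_i)<t_{i-1}$ for $1\leq i\leq k$. In particular, $k$ is at most the number of prime factors of $m$, counted with multiplicity.
\end{cor}
\begin{proof}
In Theorem \ref{thm:div} we must have $X_0=0$. A modification raises the dimension of the $E$-span by at most one, so $\ell\geq k$. By \eqref{eq:step}, the degrees of the last $k+1$ fields form a chain as required.

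Conversely, given a chain, let $F_i=\F_{q^{t_i}}$. Choose an $F_i$-subspace $S_i$ of $F_{i-1}$ with $\dim S_i=\lcm(e,t_i)$. The spaces $X_i=S_1\times\dots\times S_i\times\{0\}^{k-i}$ satisfy the conditions of Theorem \ref{thm:div}, and $X_k$ spans $V$.
\end{proof}

For $k=2$, a product of this kind appears in \cite{ZPSS24}. Towers of fields also underlie the counterexamples of \cite{PSSZ23}.

\section{Codes with few weights}\label{sec:6}

An $F$-subspace $W$ of $V$ is \emph{$F$-scattered} if $W\cap Ev=Fv$ for all $v\in W$. For $q\geq m$, the next lemma and the theorem after it are due to \cite{ZPSS24,DDPZ26}. With Theorem \ref{thm:min} in hand, their counting argument works for every $q$.

\begin{lem}\label{lem:uniform}
If $|L_U|\geq2$ and all points of $L_U$ have weight $w$, then $w\mid m$ and $U$ is $\F_{q^w}$-scattered.
\end{lem}
\begin{proof}
With $N$, $t$ and $W$ as in Section \ref{sec:5}, Equation \eqref{eq:count} gives
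\[
\frac{q^N-1}{q^w-1}=|L_U|=|L_W|\leq\frac{q^{N-w+t}-1}{q^t-1}.
\]
Subtracting $q^{N-w}$, we get $\frac{q^{N-w}-1}{q^w-1}\leq\frac{q^{N-w}-1}{q^t-1}$. Since $N>w$, this means that $t\leq w$. As $\dim(W/U)=t-w$, we conclude that $t=w$ and $U=W$.
\end{proof}

Call an $E$-subspace a \emph{flat} if it is spanned by vectors of $X$. For $n\leq m$, Proposition \ref{pro:weights} says that the non-zero weights of $\C$ are the numbers $n-w_X(\Pi)$, with $\Pi$ a proper flat. Every flat belongs to a complete flag of flats, and $w_X$ increases strictly along such a flag. So $\C$ has at least $k$ non-zero weights. It has exactly $k$ if and only if the weight of a flat depends only on its dimension.

\begin{thm}[Two weights]\label{thm:two}
A code has exactly two non-zero weights if and only if one of the following holds.
\begin{enumerate}
\item $n\leq m$, $k=2$ and $X$ is $F$-scattered for some subfield $F$.
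\item $m<n<mk$, and $X^\perp$ lies in a point or is $F$-scattered for some subfield $F$.
\end{enumerate}
\end{thm}
\begin{proof}
If $n\leq m$, having two weights means that $k=2$ and that all points of $L_X$ have the same weight. If $n>m$, it means that $X^\perp\neq0$ and that all points of $L_{X^\perp}$ have the same weight. Now apply Lemma \ref{lem:uniform}.
\end{proof}

The first case extends to every dimension. Recall that an $[n,k]$ code with $n\leq m$ is MRD if its minimum distance is $n-k+1$.

\begin{thm}[Fewest weights]\label{thm:mrd}
Let $n\leq m$ and $k\geq2$. Then $\C$ has exactly $k$ non-zero weights if and only if it is the expansion of an MRD code over $E/F$, for some subfield $F$. In this case $[F:K]=\gamma(\C)$.
\end{thm}
\begin{proof}
For such an expansion, every hyperplane meets $X$ in $F$-dimension at most $k-1$. Considering a complete flag, we see that a proper flat of dimension $i$ has weight $i[F:K]$. So there are $k$ non-zero weights and the gap is $[F:K]$.

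Conversely, suppose that all flats of dimension $i$ have the same weight $a_i$, for each $i$. By Lemma \ref{lem:uniform}, $X$ is scattered over the subfield of degree $a_1$. Replacing $K$ by this field, we may assume that $a_1=1$. We must show that $a_{k-1}=k-1$.

If not, let $j$ be the least index with $a_j>j$, so that $2\leq j\leq k-1$. Let $U$ be the image of $X$ modulo a flat of dimension $j-2$. All points of $L_U$ have weight $1$, and $N=\dim U\geq3$. For any non-zero $u\in U$, the image of $U$ modulo $Eu$ spans a space of $E$-dimension $k-j+1\geq2$, and all its points have weight $b=a_j-a_{j-1}\geq2$. By Lemma \ref{lem:uniform}, $b\mid m$ and $U+Eu$ is $\F_{q^b}$-linear.

Let $W=\F_{q^b}U$ and $\delta=\dim (W/U)$. Then $\delta\geq1$, because $w(U)=1$. From $U\subseteq W\subseteq U+Eu$ we get $w_W(Eu)=1+\delta$ for every non-zero $u\in U$. So \eqref{eq:count} yields
\[
\frac{q^N-1}{q-1}\,(q^{1+\delta}-1)\leq q^{N+\delta}-1.
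\]
This is equivalent to $(q^N-q)(q^\delta-1)\leq0$, which is false.
\end{proof}

Three-weight codes of gap $1$ are plentiful. They include those coming from clubs and from other regular fat linear sets \cite{MSZ25,QSWZZ26}, and we do not classify them. Their expansions give codes of larger gap. Our last theorem lists all the remaining three-weight codes. For $q\geq m$, restrictions on such codes were obtained in \cite{DDPZ26}, where examples are also given.

\begin{thm}[Three weights]\label{thm:three}
Suppose that $X$ is not linear over a subfield of degree $\gamma(\C)$. Put $U=X$ if $n\leq m$, and $U=X^\perp$ if $n>m$. Then $\C$ has exactly three non-zero weights if and only if $k=2$ or $n>m$, and $U$ has one of the following forms for some subfield $F$. Here $0\neq S\subsetneq F$ is a subspace, and $v_1,v_2$ are independent over $E$.
\begin{enumerate}
\item $U=A\oplus Sv$, where $A\neq0$ is an $F$-subspace, $v\notin A$ and $A\oplus Fv$ is $F$-scattered.
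\item $U=Sv_1\oplus Tv_2$, where $T$ is a non-zero $F$-subspace of $E$.
\item $U=\{y_1v_1+y_2v_2\colon (y_1,y_2)\in Y^\perp\}$, where $Y\subseteq F^2$ is scattered over a field between $K$ and $F$, and $0<\dim Y<[F:K]$. Both $Y^\perp$ and the word scattered refer to $F^2$ and the extension $F/K$.
\end{enumerate}
\end{thm}
\begin{proof}
If $n\leq m$, a three-weight code has $k\in\{2,3\}$, and our hypothesis excludes $k=3$ by Theorem \ref{thm:mrd}. So we may assume that $k=2$ or $n>m$. By Proposition \ref{pro:weights}, $\C$ has three non-zero weights if and only if the points of $L_U$ have exactly two weights. This is so for the three listed forms. The two weights are $\dim S$ and $[F:K]$ in the first, and $\dim S$ and $\dim T$ in the second. In the third they are $[F:K]-\dim Y$ and $[F:K]-\dim Y+w(Y)$, by \eqref{eq:dual} and Lemma \ref{lem:hyp}.

Conversely, let the weights be $w<w'$, and take $F,t,Q,W,s$ and the remainder $Y$ as in Section \ref{sec:5}. Since $w=\gamma(\C)$, our hypothesis gives $Y\neq0$ and $w<t$.

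Suppose first that $|L_Y|\geq2$. Lemma \ref{lem:transfer} provides a point with $w<w_U(P)\leq t$, so $w'\leq t$. A point with $w_W(P)\geq2t$ would have $w_U(P)\geq t+w$. Hence $W$ is $F$-scattered. By \eqref{eq:rem} and Lemma \ref{lem:hyp} for $F/K$, the weights of the points of $L_U$ are the numbers $w+w_Y(\Pi)$, where $\Pi$ runs through the proper $F$-subspaces of $W^*$. If $s\geq3$, then the zero space, a point of $L_Y$ and its span with a second point of $L_Y$ give three values. So $s=2$ and all points of $L_Y$ have the same weight. By Lemma \ref{lem:uniform}, $U$ has the third form.

Now suppose that $|L_Y|=1$. Then $U=A\oplus Sv$ and $W=A\oplus Fv$, where $A\neq0$ is an $F$-subspace and $\dim S=w$. Every $P\in L_A$ has $w_U(P)\geq t>w$, so $w_U(P)=w'$. As in the proof of Lemma \ref{lem:mod}, this weight equals $w_A(P)$ if $P\cap W\subseteq A$, and $w_A(P)+w$ otherwise. Since $t\mid w_A(P)$ and $0<w<t$, the same alternative holds for all $P\in L_A$, and $w_A(P)$ has a constant value $jt$.

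In the second alternative, the number of vectors of $W\setminus A$ lying on points of $L_A$ is
\[
\frac{Q^{s-1}-1}{Q^j-1}\,(Q^{j+1}-Q^j)\geq Q^s-Q^{s-1}=|W\setminus A|.
\]
Then $L_U=L_A$ and no point has weight $w$, which is absurd. So $P\cap W\subseteq A$ for all $P\in L_A$.

If $|L_A|=1$, then $U$ has the second form. Otherwise, by Lemma \ref{lem:uniform}, $A$ is $F_1$-scattered, where $F_1\supseteq F$ has degree $jt$. A point meeting $A\oplus F_1v$ in $F_1$-dimension at least $2$ would belong to $L_A$ and would contain a vector $a+v$ with $a\in A$. We have just excluded this. Hence $A\oplus F_1v$ is $F_1$-scattered, and $U$ has the first form with $F_1$ in place of $F$.
\end{proof}

\section{Conclusion}

The rigidity of constant rank weight codes is one instance of a general fact: over every finite field, the gap below the largest weight measures how close the $q$-system is to being linear over a subfield. Iterating this fact gave all divisible codes. It also reduced two-weight codes to scattered subspaces, and three-weight codes to three explicit constructions and the case of gap $1$. We have not classified scattered subspaces or three-weight codes of gap $1$. Our proofs rely on linearity over $\F_{q^m}$, so they do not cover matrix codes which are only $\F_q$-linear.

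\begin{thebibliography}{99}

\bibitem{AS24} S. Adriaensen and P. Santonastaso, On the minimum size of linear sets, \emph{Electron. J. Combin.} 31(4) (2024), P4.52.

\bibitem{ABNR22} G. N. Alfarano, M. Borello, A. Neri and A. Ravagnani, Linear cutting blocking sets and minimal codes in the rank metric, \emph{J. Combin. Theory Ser. A} 192 (2022), 105658.

\bibitem{Bal03} S. Ball, The number of directions determined by a function over a finite field, \emph{J. Combin. Theory Ser. A} 104 (2003), 341--350.

\bibitem{BBBSS99} A. Blokhuis, S. Ball, A. E. Brouwer, L. Storme and T. Sz\H{o}nyi, On the number of slopes of the graph of a function defined on a finite field, \emph{J. Combin. Theory Ser. A} 86 (1999), 187--196.

\bibitem{Bon84} A. Bonisoli, Every equidistant linear code is a sequence of dual Hamming codes, \emph{Ars Combin.} 18 (1984), 181--186.

\bibitem{CMP24} B. Csajb\'ok, G. Marino and V. Pepe, On the maximum field of linearity of linear sets, \emph{Bull. Lond. Math. Soc.} 56 (2024), arXiv:2306.07488.

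\bibitem{DDPZ26} J. De Beule, L. Demuys, O. Polverino and F. Zullo, Few-weight linear sets and divisibility of rank-metric codes, arXiv:2611.08044 (2026).

\bibitem{DV19} J. De Beule and G. Van de Voorde, The minimum size of a linear set, \emph{J. Combin. Theory Ser. A} 164 (2019), 109--124.

\bibitem{FST13} Sz. L. Fancsali, P. Sziklai and M. Tak\'ats, The number of directions determined by less than $q$ points, \emph{J. Algebraic Combin.} 37 (2013), 27--37.

\bibitem{Fla62} H. Flanders, On spaces of linear transformations with bounded rank, \emph{J. London Math. Soc.} 37 (1962), 10--16.

\bibitem{Gos96} D. Goss, \emph{Basic Structures of Function Field Arithmetic}, Springer, 1996.

\bibitem{HLX02} X.-D. Hou, K. H. Leung and Q. Xiang, A generalization of an addition theorem of Kneser, \emph{J. Number Theory} 97 (2002), 1--9.

\bibitem{JV22} D. Jena and G. Van de Voorde, The geometric field of linearity of linear sets, \emph{Des. Codes Cryptogr.} 90 (2022), arXiv:2109.12749.

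\bibitem{MSZ25} J. Mannaert, P. Santonastaso and F. Zullo, Clubs in projective spaces and three-weight rank-metric codes, arXiv:2508.00502 (2025).

\bibitem{Pol10} O. Polverino, Linear sets in finite projective spaces, \emph{Discrete Math.} 310 (2010), 3096--3107.

\bibitem{PSSZ23} O. Polverino, P. Santonastaso, J. Sheekey and F. Zullo, Divisible linear rank metric codes, \emph{IEEE Trans. Inform. Theory} 69 (2023), arXiv:2211.08180.

\bibitem{PR24} R. Pratihar and T. H. Randrianarisoa, Antipodal two-weight rank metric codes, \emph{Des. Codes Cryptogr.} 92 (2024).

\bibitem{QSWZZ26} Y. Qiu, V. Smaldore, Z. Wang, C. Zanella and F. Zullo, Construction of regular fat linear sets and non-representable $q$-matroids, arXiv:2610.17055 (2026).

\bibitem{Ran20} T. H. Randrianarisoa, A geometric approach to rank metric codes and a classification of constant weight codes, \emph{Des. Codes Cryptogr.} 88 (2020), 1331--1348.

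\bibitem{Szi26} P. Sziklai, The linearity conjecture, arXiv:2610.30503 (2026).

\bibitem{War81} H. N. Ward, Divisible codes, \emph{Arch. Math.} 36 (1981), 485--494.

\bibitem{ZPSS24} F. Zullo, O. Polverino, P. Santonastaso and J. Sheekey, Two-weight rank-metric codes, arXiv:2405.02841 (2024).

\end{thebibliography}

\end{document}
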